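\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Qs}{\mathcal Q}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{Semifields in prime dimensions:\\ a short proof of the Nagy--Zhou theorem}
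\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplansky predicted in 1975 that fields and twisted fields exhaust the five-dimensional division algebras over large finite fields. Nagy and Zhou recently refuted this with semifields of order $q^n$, where $q\equiv1\pmod3$, $n\ge5$ and $\gcd(n,6)=1$. We give a short proof of their theorem, including the nuclei and the exact number of isotopy classes. The division property comes from the linear relation between three vectors in a plane, and twisted fields are excluded by counting autotopisms. No multiplication determinant has to be evaluated, and no new isotopy invariant is needed. The same argument yields counterexamples over every finite field with at least four elements.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Finite semifields satisfy the axioms of a finite division ring, apart from associativity of the product. They have been studied since Dickson \cite{Dickson}, and they are classified up to isotopy, which corresponds to isomorphism of the associated projective planes; see \cite{Knuth,LP}. The known constructions range from Albert's generalized twisted fields \cite{Albert} to the skew-polynomial family of Sheekey \cite{Sheekey} and the large families of G\"olo\u{g}lu and K\"olsch \cite{GK} and of K\"olsch, Santonastaso and Zhou \cite{KSZ}.

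Examples of prime dimension over the centre are much scarcer. In dimension three there are only fields and twisted fields, by a theorem of Menichetti \cite{Menichetti77}. Kaplansky \cite{Kaplansky} conjectured the same for dimension five over all sufficiently large finite fields, and \cite[Corollary~33]{Menichetti96} claimed the corresponding statement for every prime dimension.

Nagy and Zhou \cite{NZ} showed that the conjecture and the claim are false. For $q=p^e\equiv1\pmod3$ and $n\ge5$ coprime to $6$, they proved that the six-term products \eqref{eq:NZ} below define presemifields of order $q^n$ which are isotopic neither to a field nor to a generalized twisted field. These presemifields fall into $\varphi(n)$ or $\varphi(n)/2$ isotopy classes, according as $p\equiv1$ or $2\pmod3$. Their centres and nuclei have order $q$, and their Knuth orbits contain no isotope of a commutative semifield.

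The only proof we know of is the original one. It factors the matrix of left multiplication, evaluates three determinant forms, and computes the nuclei as idealisers. It then introduces component splitting fields and determinant-vertex ranks, proves that they are isotopy invariants, and calculates them for the new family and for all generalized twisted fields. It also relies on a semilinearity theorem for isotopisms and on Albert's determination of the centre of a twisted field.

In this paper we prove all the assertions above in three steps.
\begin{enumerate}
\item The product is a sum of three $2\times2$ determinants taken along the orbit of the vector $(x,y)$ under a semilinear map $S$. By Cramer's rule, a zero product produces a fixed vector of $S$. This vector must vanish, and $xy=0$ follows.
\item The same argument works after extension of scalars, as long as $x$ or $y$ is a unit. This fact and a count of terms force all isotopisms to be monomial.
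\item Hence there are at most $(q-1)^2en$ autotopisms, while a field or twisted field of order $q^n$ visibly has at least $q^n-1$. The nuclei and the isotopy classes can be read off as well.
\end{enumerate}
In the first step the cube root of unity used in \cite{NZ} can be replaced by any nonzero element whose norm is not $\pm1$. We work in this generality because it requires no further argument. It gives counterexamples to Kaplansky's conjecture for all $q\ge4$, including the cases $q\equiv0,2\pmod3$ that \cite{NZ} does not cover.

Several ingredients are not ours. The idea that linear factors of a determinant make isotopisms monomial is from \cite[Lemma~4.7]{NZ}, and such factors were studied earlier in \cite{Menichetti96}. The comparison of coefficients in Section~\ref{sec:structure} and the deductions in Section~\ref{subsec:parameters} follow \cite[Lemma~3.3 and Section~5.3]{NZ}. One coordinate of our identity \eqref{eq:key} is a form of the factorization found in \cite{NZ}; see Remark~\ref{rem:factorization}. Separating a family from the twisted fields by its autotopisms is a familiar method, used for example in \cite{KLT}. The autotopisms of twisted fields are known \cite{BJJ}, but we need only the obvious ones.

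Section~\ref{sec:preliminaries} fixes the terminology. Sections~\ref{sec:construction}, \ref{sec:monomial} and~\ref{sec:structure} carry out the three steps, and Corollary~\ref{cor:main} collects the theorem of Nagy and Zhou.

\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper $p$ is a prime and
\begin{equation}\label{eq:admissible}
 q=p^e,\qquad n\ge5,\qquad \gcd(n,6)=1,\qquad K=\F_q,\qquad F=\F_{q^n}.
\end{equation}
The group $G=\Gal(F/\F_p)$ is cyclic of order $en$.

\subsection{Semifields, isotopisms and nuclei}

\begin{definition}
A \emph{presemifield} $\Ps=(F,+,*)$ is given by a biadditive product without zero divisors. It is a \emph{semifield} if the product has an identity. An \emph{isotopism} from $\Ps$ to $\Ps'=(F,+,*')$ is a triple $(A,B,C)$ of additive bijections with
\begin{equation}\label{eq:isotopy}
 (Ax)*'(By)=C(x*y)\qquad(x,y\in F).
\end{equation}
It is called \emph{$K$-linear} if $A$, $B$ and $C$ are. For $\Ps'=\Ps$ we speak of \emph{autotopisms}, and denote their group by $\Aut(\Ps)$.
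\end{definition}

An isotopism conjugates $\Aut(\Ps)$ onto $\Aut(\Ps')$, component by component. Write $L_xy=R_yx=x*y$. For $a\ne0$, the product $(R_a^{-1}x)*(L_a^{-1}y)$ has the identity $a*a$ and is $K$-bilinear if $*$ is. This passage to an isotopic semifield is known as \emph{Kaplansky's trick}.

The \emph{left}, \emph{middle} and \emph{right nuclei} of a semifield consist of the elements for which the associative law always holds when they occupy the first, second and third place, respectively. The \emph{centre} consists of the elements that lie in all three nuclei and commute with everything. The orders of these four sets are isotopy invariants \cite{LP}. The \emph{Knuth orbit} of $\Ps$ consists of the presemifields obtained by permuting the variables of the form $\Tr_{F/\F_p}\bigl(z(x*y)\bigr)$.

\subsection{Linearized polynomials and extension of scalars}

The elements of $G$ are linearly independent over $F$. By a dimension count, additive maps $F\to F$ and biadditive maps $F\times F\to F$ therefore have unique expressions
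\[
 \sum_{g\in G}c_gx^g\qquad\text{and}\qquad\sum_{g,h\in G}c_{g,h}x^gy^h
\]
with coefficients in $F$. A \emph{term} is a summand with nonzero coefficient, and an additive map is \emph{monomial} if it has just one term. The \emph{slope} of a term $cx^gy^h$ is $hg^{-1}\in G$.

Let $\Omega$ be an algebraic closure of $F$, and put $E=F\otimes_{\F_p}\Omega$. We identify $F$ with $F\otimes1$, so its nonzero elements are units of $E$. Additive and biadditive maps on $F$ extend to $\Omega$-linear and $\Omega$-bilinear maps on $E$, for which we keep the same symbols. The \emph{coordinates}
\[
 X_g:E\to\Omega,\qquad X_g(x\otimes\lambda)=x^g\lambda\qquad(g\in G)
\]
give the standard isomorphism of $\Omega$-algebras $E\cong\Omega^{en}$. Thus $E$ has no nonzero nilpotent elements, and its units are the elements with no zero coordinate.

\section{Construction}\label{sec:construction}

Let $s$ be a unit modulo $n$, so that $\sigma:x\mapsto x^{q^s}$ generates $\Gal(F/K)$. By \eqref{eq:admissible}, $\sigma^2$ and $\sigma^3$ are generators too. If $q\equiv1\pmod3$ and $w\in K$ is one of the two roots of $w^2-w+1=0$, Nagy and Zhou define $\Ps_{w,s}=(F,+,*_{w,s})$ by
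\begin{equation}\label{eq:NZ}
 x*_{w,s}y=x^\sigma y^{\sigma^2}+x^\sigma y^{\sigma^{-1}}+x^{\sigma^{-2}}y^{\sigma^{-1}}
 +w\bigl(x^{\sigma^2}y^\sigma+x^{\sigma^{-1}}y^\sigma+x^{\sigma^{-1}}y^{\sigma^{-2}}\bigr).
\end{equation}

We use a different description. For any $q\ge4$, surjectivity of the norm allows us to choose $\omega\in F^\times$ with
\[
 \nu:=\N_{F/K}(\omega)\ne\pm1.
\]
Let $[u,u']$ be the determinant of two vectors $u,u'\in E^2$, and define a $\sigma$-semilinear bijection of $E^2$ by $S(x,y)=(\omega^{-1}x^\sigma,\omega y^\sigma)$. Then
\begin{equation}\label{eq:S}
 [Su,Su']=[u,u']^\sigma,\qquad S^n(x,y)=(\nu^{-1}x,\nu y).
\end{equation}
For $x,y\in E$ and $i\in\mathbb Z$ put $u_i=S^i(x,y)$, and set
\begin{equation}\label{eq:product}
 x\star y=[u_1,u_2]+[u_1,u_{-1}]+[u_{-2},u_{-1}].
\end{equation}
This is the extension to $E$ of a $K$-bilinear product on $F$. We write $\Qs_{\omega,\sigma}=(F,+,\star)$.

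To recover \eqref{eq:NZ}, take $\omega=-w$. Both $\omega$ and $\nu=\omega^n$ then have order three, so $\nu\ne\pm1$. Each bracket $[u_i,u_j]$ in \eqref{eq:product} has $j-i\equiv1\pmod3$, and hence
\[
 [u_i,u_j]=\omega^{j-i}x^{\sigma^i}y^{\sigma^j}-\omega^{i-j}x^{\sigma^j}y^{\sigma^i}
 =\omega\bigl(x^{\sigma^i}y^{\sigma^j}+wx^{\sigma^j}y^{\sigma^i}\bigr).
\]
Consequently
\begin{equation}\label{eq:special}
 x\star y=-w\,(x*_{w,s}y)\qquad\text{when }\omega=-w.
\end{equation}

\begin{theorem}\label{thm:division}
Suppose that $x,y\in E$ and $x\star y=0$. If one of $x,y$ is a unit, then the other is zero. In particular, $\Qs_{\omega,\sigma}$ and $\Ps_{w,s}$ are presemifields.
\end{theorem}
\begin{proof}
Put $d_i=[u_i,u_{i+1}]$, so that $d_i^\sigma=d_{i+1}$. Cramer's relation between the three vectors $u_{-1},u_0,u_1$ reads
\[
 [u_1,u_{-1}]\,u_0+d_{-1}u_1+d_0u_{-1}=0.
\]
Since $x\star y=d_1+[u_1,u_{-1}]+d_{-2}$, it gives
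\begin{equation}\label{eq:key}
 (x\star y)\,u_0=(d_1u_0-d_{-1}u_1)-(d_0u_{-1}-d_{-2}u_0)=m-S^{-1}m,
\end{equation}
where $m=d_1u_0-d_{-1}u_1$. By hypothesis, $m$ is therefore fixed by $S$, and so by $S^n$. As $\nu\ne1$, \eqref{eq:S} shows that $m=0$, that is,
\[
 d_1u_0=d_{-1}u_1.
\]

Taking the bracket of this equation with $u_1$ gives $d_0d_1=0$. Reading it in the coordinate where $u_0$, and hence $u_1$, has a unit gives $d_1E=d_{-1}E$. This ideal is thus stable under the generator $\sigma^2$, so all the ideals $d_iE$ coincide. It follows that $d_0^2=0$, and hence $d_0=0$.

Because $u_0$ has a unit coordinate, $d_0=[u_0,Su_0]=0$ means that $S$ maps $Eu_0$ into itself. So does $S^n$, and therefore $0=[u_0,S^nu_0]=(\nu-\nu^{-1})xy$. Thus $xy=0$.
\end{proof}

\begin{remark}\label{rem:factorization}
This remark is not used later. For $\omega=-w$, the first coordinate of \eqref{eq:key} expresses $y\mapsto\omega x(x*_{w,s}y)$ as the composite of
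\[
 y\mapsto\omega xy^\sigma-\omega^{-1}x^\sigma y,\qquad
 d\mapsto xd^\sigma-\omega^{-1}x^\sigma d^{\sigma^{-1}},\qquad
 r\mapsto r-\omega r^{\sigma^{-1}}.
\]
Up to rescaling and shifting, these are the factors in the proof of \cite[Theorem~3.1]{NZ}. On $F\otimes_K\Omega\cong\Omega^n$, where $\sigma$ is a cyclic shift and the norm $\N$ is the product of the coordinates, their determinants are $(\nu-\nu^{-1})\N(x)$, $(1-\nu^{-1})\N(x)$ and $1-\nu$. Since $\nu=-w^n$ and $\nu^3=1$, this recovers the formula $\det L_x=(1+w^n)^2(1-w^{2n})\N(x)$ given there.
\end{remark}

\section{Monomial Isotopisms}\label{sec:monomial}

Expanding \eqref{eq:product} on $F$ gives exactly six terms, namely nonzero multiples of $x^{\sigma^i}y^{\sigma^j}$ for the following pairs:
\begin{equation}\label{eq:terms}
 \begin{array}{c|c|c|c|c}
 (i,j)&(1,2),\ (-2,-1)&(2,1),\ (-1,-2)&(-1,1)&(1,-1)\\\hline
 \text{slope}&\sigma&\sigma^{-1}&\sigma^2&\sigma^{-2}
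 \end{array}
\end{equation}
The four slopes are distinct because $n\ge5$. These exponents and Theorem~\ref{thm:division} are all that we need to know about $\star$ in this section.

\begin{lemma}\label{lem:inputs}
If $(A,B,C)$ is an isotopism from $\Qs_{\omega,\sigma}$ to $\Qs_{\omega',\tau}=(F,+,\star')$, then $A$ and $B$ are monomial.
\end{lemma}
\begin{proof}
Let $D(x)$ be the determinant of the $\Omega$-linear map $L_x:y\mapsto x\star y$ on $E$. It is a homogeneous polynomial of degree $en$ in the coordinates of $x$. By Theorem~\ref{thm:division}, it has no zero in $(\Omega^\times)^{en}$. Such a polynomial consists of a single monomial. Otherwise it has two nonzero coefficients as a polynomial in some variable; we can give the other variables nonzero values that keep both coefficients nonzero, and the resulting polynomial has a nonzero root.

Thus $D$, and likewise the determinant $D'$ belonging to $\star'$, is a nonzero constant times a product of coordinates. Extending \eqref{eq:isotopy} to $E$ gives $L'_{Ax}B=CL_x$, so $D'\circ A$ is a nonzero constant multiple of $D$. Choose one coordinate $X_g$ dividing $D'$. The linear form $X_g\circ A$ divides $D$, and hence equals $\lambda X_h$ for some $h\in G$ and $\lambda\in\Omega^\times$. For $x\in F$ this says $(Ax)^g=\lambda x^h$, whence $Ax=A(1)\,x^{hg^{-1}}$. Right multiplications give the same conclusion for $B$.
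\end{proof}

\begin{theorem}\label{thm:monomial}
If $(A,B,C)$ is an isotopism from $\Qs_{\omega,\sigma}$ to $\Qs_{\omega',\tau}$, then $\tau=\sigma^{\pm1}$ and
\begin{equation}\label{eq:monomial}
 Ax=ax^\gamma,\qquad By=by^\gamma,\qquad Cz=cz^\gamma
\end{equation}
for some $a,b,c\in F^\times$ and a single $\gamma\in G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inputs}, $Ax=ax^\alpha$ and $By=by^\beta$ with $\alpha,\beta\in G$. So $C(x\star y)=(Ax)\star'(By)$ has exactly six terms. Write $Cz=\sum_{g\in\Gamma}c_gz^g$ with all $c_g\ne0$, and put $k=|\Gamma|\ge1$.

A pair $(i,j)$ in \eqref{eq:terms} contributes to $C(x\star y)$ the $k$ exponent pairs $(\sigma^ig,\sigma^jg)$, $g\in\Gamma$, all of slope $\sigma^{j-i}$. The slopes $\sigma^2$ and $\sigma^{-2}$ therefore carry exactly $k$ terms each, and $k\le3$. Since $\sigma^3$ has order $n>3$, we get $\sigma^3\Gamma\ne\Gamma$. The two pairs $(i,j)$ of slope $\sigma$ differ by $(3,3)$, so they contribute two different sets of size $k$. Each set has an element outside the other, and at least two terms of slope $\sigma$ survive. The same holds for $\sigma^{-1}$. Hence $6\ge2k+4$, which means that $Cz=cz^\gamma$.

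In each of $C(x\star y)$ and $(Ax)\star'(By)$, exactly two terms now share their slope with no other term. Comparing their exponents gives
\[
 (\sigma\gamma,\sigma^{-1}\gamma)=(\rho\alpha,\rho^{-1}\beta),\qquad
 (\sigma^{-1}\gamma,\sigma\gamma)=(\rho^{-1}\alpha,\rho\beta)
\]
for some $\rho\in\{\tau,\tau^{-1}\}$. Dividing the first entries yields $\sigma^2=\rho^2$. As $\Gal(F/K)$ has odd order, $\rho=\sigma$, and then $\alpha=\beta=\gamma$.
\end{proof}

\section{Structure and Isotopy of the Family}\label{sec:structure}

\subsection{Autotopisms and nuclei}

\begin{proposition}\label{prop:autotopisms}
The autotopisms \eqref{eq:monomial} of $\Qs_{\omega,\sigma}$ with $\gamma=\id$ are those with $a,b\in K^\times$ and $c=ab$. Consequently $|\Aut(\Qs_{\omega,\sigma})|\le(q-1)^2en$.
\end{proposition}
\begin{proof}
In $(ax)\star(by)=c(x\star y)$, the terms with $(i,j)=(1,2)$, $(1,-1)$ and $(-2,-1)$ give
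\begin{equation}\label{eq:abc}
 a^\sigma b^{\sigma^2}=a^\sigma b^{\sigma^{-1}}=a^{\sigma^{-2}}b^{\sigma^{-1}}=c.
\end{equation}
So the generator $\sigma^3$ fixes $a$ and $b$. Hence $a,b\in K$ and $c=ab$. The converse follows from $K$-bilinearity. These $(q-1)^2$ triples form the kernel of the homomorphism $(A,B,C)\mapsto\gamma$ from $\Aut(\Qs_{\omega,\sigma})$ to $G$.
\end{proof}

\begin{corollary}\label{cor:nuclei}
In a semifield isotopic to $\Qs_{\omega,\sigma}$, the centre and each nucleus have $q$ elements.
\end{corollary}
\begin{proof}
We may use the semifield given by Kaplansky's trick, whose centre contains the $q$ scalar multiples of the identity. A nonzero element $a$ of its left, middle or right nucleus gives the autotopism $(L_a,\id,L_a)$, $(R_a,L_a^{-1},\id)$ or $(\id,R_a,R_a)$, and this triple determines $a$. By Proposition~\ref{prop:autotopisms}, only $q-1$ autotopisms of $\Qs_{\omega,\sigma}$ have $\id$ in a prescribed position. Conjugation preserves this number, so each nucleus has at most $q$ elements.
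\end{proof}

\subsection{Finite fields and generalized twisted fields}

Up to isotopy, a field or generalized twisted field of order $q^n$ is a presemifield on $F$ with product
\begin{equation}\label{eq:twisted}
 x\circ y=xy-\eta\,x^\alpha y^\beta\qquad(\eta\in F,\ \alpha,\beta\in G).
\end{equation}

\begin{theorem}\label{thm:nonisotopy}
The presemifield $\Qs_{\omega,\sigma}$ is isotopic neither to a field nor to a generalized twisted field.
\end{theorem}
\begin{proof}
The kernel of the homomorphism $F^\times\times F^\times\to F^\times$, $(a,b)\mapsto a^\alpha b^\beta/(ab)$, has at least $q^n-1$ elements. Each of them satisfies $(ax)\circ(by)=ab\,(x\circ y)$, so \eqref{eq:twisted} has at least $q^n-1$ autotopisms. On the other hand, $e<q$ and $n\le4^{n-3}\le q^{n-3}$. Proposition~\ref{prop:autotopisms} therefore gives
\[
 |\Aut(\Qs_{\omega,\sigma})|<(q-1)^2q^{n-2}<q^n-1.\qedhere
\]
\end{proof}

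\subsection{Isotopisms within the Nagy--Zhou family}\label{subsec:parameters}

In this subsection $q\equiv1\pmod3$. Exchanging $x$ with $y$, or $s$ with $-s$, exchanges the two halves of \eqref{eq:NZ}. Thus
\begin{equation}\label{eq:opposite}
 y*_{w,s}x=x*_{w,-s}y=w\,(x*_{w^{-1},s}y).
\end{equation}

\begin{theorem}\label{thm:parameters}
The isotopisms from $\Ps_{w,s}$ to $\Ps_{v,t}$ are exactly the triples \eqref{eq:monomial} with $a,b\in K^\times$ and $\gamma\in G$ for which
\[
 (v,t,c)=(w^\gamma,\ s,\ ab)\qquad\text{or}\qquad(v,t,c)=\bigl((w^\gamma)^{-1},\ -s,\ vab\bigr).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:special} and Theorem~\ref{thm:monomial}, we have $t=\pm s$ and the isotopism has the form \eqref{eq:monomial}. Let $t=s$. In
\[
 (ax^\gamma)*_{v,s}(by^\gamma)=c\,(x*_{w,s}y)^\gamma,
\]
the first three terms of \eqref{eq:NZ} give \eqref{eq:abc} again, so $a,b\in K^\times$ and $c=ab$. For such $a,b,c$, the equation holds if and only if $v=w^\gamma$. The case $t=-s$ reduces to this one by \eqref{eq:opposite}.
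\end{proof}

\begin{corollary}\label{cor:count}
The $\Ps_{w,s}$ form $\varphi(n)$ classes under $K$-linear isotopy. Under arbitrary isotopy they form $\varphi(n)$ classes if $p\equiv1\pmod3$, and $\varphi(n)/2$ classes if $p\equiv2\pmod3$.
\end{corollary}
\begin{proof}
There are $2\varphi(n)$ pairs $(w,s)$, and $w\ne w^{-1}$, $s\ne-s$. We have $w^\gamma=w$ if $\gamma$ is $K$-linear, and for all $\gamma$ if $p\equiv1\pmod3$. In these cases the classes are the sets $\{(w,s),(w^{-1},-s)\}$. If $p\equiv2\pmod3$, then $w^p=w^{-1}$, and an isotopy class consists of the four pairs $(w^{\pm1},\pm s)$.
\end{proof}

\begin{corollary}\label{cor:commutative}
The Knuth orbit of $\Ps_{w,s}$ contains no isotope of a commutative semifield.
\end{corollary}
\begin{proof}
Put $U(x,y,z)=xy^\sigma z^{\sigma^2}+yz^\sigma x^{\sigma^2}+zx^\sigma y^{\sigma^2}$. The trace is $\sigma$-invariant, so
\[
 \Tr_{F/\F_p}\bigl(z(x*_{w,s}y)\bigr)=\Tr_{F/\F_p}\bigl(U(x,y,z)+wU(y,x,z)\bigr).
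\]
This form is cyclically symmetric. The Knuth orbit therefore consists of $\Ps_{w,s}$ and its opposite, and it suffices to treat $\Ps_{w,s}$. Suppose that $(A,B,C)$ is an isotopism from it to a commutative semifield, and let $H=A^{-1}B$. Then $x*_{w,s}y=(Hy)*_{w,s}(H^{-1}x)$. By \eqref{eq:opposite}, $(H^{-1},H,w^{-1}\id)$ is an isotopism from $\Ps_{w,s}$ to $\Ps_{w^{-1},s}$. Its third component shows that $\gamma=\id$, so Theorem~\ref{thm:parameters} gives $w^{-1}=w$, which is false.
\end{proof}

\subsection{Kaplansky's conjecture and prime dimensions}

By \eqref{eq:special}, $\Ps_{w,s}$ is isotopic to $\Qs_{-w,\sigma}$. Theorems~\ref{thm:division} and~\ref{thm:nonisotopy}, together with Corollaries~\ref{cor:nuclei}, \ref{cor:count} and~\ref{cor:commutative}, thus give the following statement.

\begin{corollary}[Nagy--Zhou]\label{cor:main}
Let $q=p^e\equiv1\pmod3$, and let $n\ge5$ be coprime to $6$.
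\begin{enumerate}
\item Each $\Ps_{w,s}$ is a presemifield of order $q^n$, isotopic neither to a field nor to a generalized twisted field.
\item The semifields isotopic to $\Ps_{w,s}$ have centre and nuclei of order $q$, and its Knuth orbit contains no isotope of a commutative semifield.
\item The number of isotopy classes among the $\Ps_{w,s}$ is $\varphi(n)$ for $p\equiv1\pmod3$ and $\varphi(n)/2$ for $p\equiv2\pmod3$. The number of $\F_q$-linear isotopy classes is always $\varphi(n)$.
\end{enumerate}
\end{corollary}

For the existence of counterexamples, the congruence on $q$ is unnecessary.

\begin{corollary}\label{cor:kaplansky}
For every prime power $q\ge4$ and every $n\ge5$ coprime to $6$, there is an $n$-dimensional division algebra with identity over $\F_q$, with centre $\F_q$, that is isotopic neither to a field nor to a generalized twisted field.
\end{corollary}
\begin{proof}
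Apply Kaplansky's trick to $\Qs_{\omega,\sigma}$, and use Corollary~\ref{cor:nuclei} and Theorem~\ref{thm:nonisotopy}.
\end{proof}

Taking $n=5$ refutes Kaplansky's conjecture. Taking for $n$ any prime at least five shows that the classification claimed in \cite[Corollary~33]{Menichetti96} fails in that dimension, in every characteristic.

\begin{thebibliography}{99}

\bibitem{Albert}
A.~A. Albert, Generalized twisted fields, \emph{Pacific J. Math.} 11 (1961), 1--8.

\bibitem{BJJ}
M.~Biliotti, V.~Jha and N.~L. Johnson, The collineation groups of generalized twisted field planes, \emph{Geom. Dedicata} 76 (1999), 97--126.

\bibitem{Dickson}
L.~E. Dickson, On commutative linear algebras in which division is always uniquely possible, \emph{Trans. Amer. Math. Soc.} 7 (1906), 514--522.

\bibitem{GK}
F.~G\"olo\u{g}lu and L.~K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, arXiv:2109.04923, 2021.

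\bibitem{Kaplansky}
I.~Kaplansky, Three-dimensional division algebras.~II, \emph{Houston J. Math.} 1 (1975), 63--79.

\bibitem{Knuth}
D.~E. Knuth, Finite semifields and projective planes, \emph{J. Algebra} 2 (1965), 182--217.

\bibitem{KLT}
L.~K\"olsch, A.~Levinshteyn and M.~Tenn, The autotopism group of a family of commutative semifields, arXiv:2504.17057, 2025.

\bibitem{KSZ}
L.~K\"olsch, P.~Santonastaso and Y.~Zhou, Superpolynomially many nonisotopic semifields of odd characteristic, arXiv:2612.31060, 2026.

\bibitem{LP}
M.~Lavrauw and O.~Polverino, Finite semifields, in \emph{Current Research Topics in Galois Geometry}, Nova Science Publishers, 2011.

\bibitem{Menichetti77}
G.~Menichetti, On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field, \emph{J. Algebra} 47 (1977), 400--410.

\bibitem{Menichetti96}
G.~Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.

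\bibitem{NZ}
G.~P. Nagy and Y.~Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651, 2026.

\bibitem{Sheekey}
J.~Sheekey, New semifields and new MRD codes from skew polynomial rings, \emph{J. Lond. Math. Soc.} 101 (2020), 432--456.

\end{thebibliography}

\end{document}
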